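\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ss}{\mathcal{S}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Arcs on Surfaces Intersecting At Most $k$ Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
\noindent Consider a surface of fixed genus with $n$ punctures. For every $k\geq 1$, we show that the largest set of arcs joining one puncture to the others and pairwise intersecting at most $k$ times has size asymptotic to $2n^{k+1}/(k+1)!$. Consequently, for every even $k\geq 2$, the largest such set of arcs with unrestricted endpoints has size asymptotic to $2n^{k+1}/k!$.
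\end{abstract}

\section{Introduction}

Let $S$ be a connected oriented surface of genus $g$ with $n$ punctures and Euler characteristic $\chi<0$. A \emph{$k$-system} on $S$ is a set of essential simple arcs, no two of which are homotopic or intersect more than $k$ times. Throughout, $g$ and $k$ are fixed and $n\to\infty$.

\begin{thm}\label{thm:main}
For every $g\geq0$ and every even $k\geq 2$, the largest $k$-system on $S$ has cardinality
$$\Big(\frac{2}{k!}+o(1)\Big)n^{k+1}.$$
\end{thm}

Smith and Przytycki \cite{SP} found the value $|\chi|(|\chi|+1)(|\chi|+2)$ for $g=0$ and $k=2$, and conjectured it for all $g$. Theorem~\ref{thm:main} shows that its leading term is correct in each fixed genus, and gives the leading term for all even $k$.

\begin{rmk}\label{rmk:odd}
For odd $k\geq3$ we prove that the maximum lies between $(k+2+o(1))\binom n{k+1}$ and $(2k+2+o(1))\binom n{k+1}$. These bounds differ by a factor smaller than $2$, but we do not determine the constant. We make no claim about lower order terms, or about $g$ growing with $n$.
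\end{rmk}

The upper bounds come from the following result, which is sharp for both parities of $k$.

\begin{thm}\label{thm:root}
Let $g\geq0$ and $k\geq1$, and let $p$ be a puncture of $S$. The largest $k$-system of arcs joining $p$ to other punctures has cardinality
$$(2+o(1))\binom n{k+1}.$$
\end{thm}

\medskip\noindent\textbf{Previous Results.} Przytycki \cite{P} proved that the largest $1$-system has $2|\chi|(|\chi|+1)$ arcs, and that the largest $k$-system has order $|\chi|^{k+1}$. His arguments place the leading coefficient between $(k+1)^{-(k+1)}$ and $2$. The case $g=0$, $k=1$ of Theorem~\ref{thm:root}, with the exact value $|\chi|(|\chi|+1)$, is the main step of \cite{SP}. For $2$-systems on spheres with both endpoints prescribed, the maximum is $\binom n3$, by Bar-Natan \cite{B} and Douba \cite{D}.

We use several ideas from earlier work. The passage from Theorem~\ref{thm:root} to Theorem~\ref{thm:main} is the area argument of \cite{P}, applied as in \cite{SP}. The principle that an extra arc at one puncture costs an arc at another, and the words \emph{nose} and \emph{head}, come from the fish of \cite{SP}. Counting arcs by forgetting punctures appears in \cite{P,B,D}. The trees in Section~\ref{sec:threads} are the analogue for arcs of those of Kent, Leininger and Schleimer \cite{KLS}. Our linear algebra is modelled on algebraic proofs of the Sauer--Shelah lemma \cite{FP,ARS}. The link between VC-dimension and plane curves with few intersections was studied in \cite{BHP}.

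\medskip\noindent\textbf{Organisation.} Section~\ref{sec:examples} contains the lower bounds, and Section~\ref{sec:reduction} the reduction to Theorem~\ref{thm:root}. In Section~\ref{sec:outline} we derive Theorem~\ref{thm:root} from three lemmas and two propositions. The lemmas are proved in Section~\ref{sec:threads}, the first proposition in Sections~\ref{sec:frame} and~\ref{sec:heads}, and the second in Section~\ref{sec:slots}.

\section{Examples}\label{sec:examples}

\subsection{Preliminaries}
Arcs are simple and essential, and $i(\alpha,\beta)$ is their geometric intersection number. We use the bigon criterion: transverse arcs are in minimal position exactly when they bound no unpunctured bigon or half-bigon. We also use two bounds from \cite[Thm 1.5 and Lem 2.3]{P}.
\begin{enumerate}[(P1)]
\item A $k$-system has $O(|\chi|^{k+1})$ arcs.
\item If the punctures are split into two sets, then a $0$-system of arcs joining one set to the other has at most $2|\chi|$ arcs.
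\end{enumerate}

\subsection{Words}
Place the punctures at the integer points of the core of an embedded annulus $\R/n\Z\times[-2,2]$. A \emph{word} is a function $f\colon\{a,\dots,b\}\to\{-1,0,1\}$, with $b-a<n$, that vanishes exactly at $a$ and $b$. We identify words that differ by a translation in $n\Z$. The graph of the piecewise linear extension of $f$ is an arc.

At each sign change, this arc crosses a segment of the core joining consecutive punctures. The crossing is essential, since it is the only one with that segment and the two have no common endpoint. Hence distinct words with at least one sign change give non-homotopic arcs.

Let $f,f'$ be words and let $K$ be a component of the intersection of their intervals. After a perturbation, the graphs cross over $K$ as many times as $f-f'$ changes sign on $K$, zeros being ignored. Let $s_K(f)$ be the number of sign changes of $f$ in $K$, and let $e_K(f)$ be the number of ends of $K$ at which $f=0\neq f'$. At such ends replace $f$ by $-f'$, and call the result $f^*$. Wherever $f-f'$ is nonzero, it has the sign of $f^*$. Thus
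\begin{equation}\label{eq:words}
\text{the number of crossings over $K$ is at most } s_K(f)+e_K(f).
\end{equation}
The same holds with $f$ and $f'$ exchanged.

\subsection{Lower bound in Theorem~\ref{thm:root}}
Take the $2\binom{n-2}{k+1}$ words that start at $p$ and have exactly $k$ sign changes. Applying \eqref{eq:words} to the longer of two such words shows that they form a $k$-system.

\subsection{Lower bound in Theorem~\ref{thm:main}}\label{subs:even}
Take all words with exactly $k-1$ sign changes. Their number is
$$2n\sum_{l=2}^{n-1}\binom{l-2}{k-1}=2n\binom{n-2}{k}.$$
By \eqref{eq:words}, two of them cross at most $k+1$ times. Suppose that $f,f'$ attain this bound. Then their intervals meet in two components: $K$, which begins where $f$ does, and $K'$, which begins where $f'$ does. Moreover, both words have $s$ sign changes in $K$ and $s'$ in $K'$, where $s+s'=k-1$.

Let $\epsilon,\epsilon'$ be the first signs of $f,f'$. Equality in \eqref{eq:words} forces $f'=\epsilon$ at the beginning of $K$, so $\epsilon=(-1)^{s'}\epsilon'$. Symmetrically $\epsilon'=(-1)^s\epsilon$. Hence $k-1$ is even. For even $k$ we therefore have a $k$-system.

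\subsection{Lower bound in Remark~\ref{rmk:odd}}
Let $k\geq3$ be odd, and fix a segment $\sigma$ of the core between consecutive punctures. Take the words with $k$ sign changes, one of which is from $+$ to $-$ on $\sigma$. Add the words with $k-1$ sign changes whose intervals avoid $\sigma$. There are $(k+o(1))\binom n{k+1}$ words of the first kind and $(2+o(1))\binom n{k+1}$ of the second.

For two words of the first kind, the right sides of \eqref{eq:words} add up to at most $k+2$. In the component containing $\sigma$, let $u,w$ be the points nearest to $\sigma$ on its two sides at which $f\neq f'$. One of the sequences
$$(f^*(u),+,-,f^*(w)),\qquad(-f^*(u),+,-,-f^*(w))$$
has two more sign changes than $(f^*(u),f^*(w))$. So for one of $f,f'$ the bound drops by $2$. If $u$ or $w$ does not exist, then the words share an endpoint and the sign change on $\sigma$ is unused, so the bound again drops by $2$.

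Two words of the second kind cross at most $k$ times by \eqref{eq:words}. If $f$ of the second kind and $f'$ of the first kind crossed $k+1$ times, then the argument of Subsection~\ref{subs:even} would give $\epsilon=(-1)^{s'+1}\epsilon'$ and $\epsilon'=(-1)^s\epsilon$. This is impossible, since $s+s'=k-1$ is even.

\section{Reduction to Theorem~\ref{thm:root}}\label{sec:reduction}

Let $\A$ be a $k$-system, $k\geq2$, realised by geodesics in a complete hyperbolic metric of area $2\pi|\chi|$. Each of the $2|\A|$ pairs of consecutive arc ends at a puncture spans an immersed open ideal triangle, its \emph{nib}. The \emph{slit} at a point of a nib is the geodesic ray joining this point, within the nib, to the distinguished vertex. By \cite[Lem 2.5 and 3.2]{P}, slits are embedded, and two slits at distinct points with the same image $x\in S$ meet at most $k-1$ times away from $x$.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main} and Remark~\ref{rmk:odd}]
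The slits at the preimages of $x$ are distinct geodesic rays. They form a $(k-1)$-system on $S-\{x\}$ joining $x$ to other punctures. By Theorem~\ref{thm:root}, the nibs cover each point at most $(2+o(1))\binom nk$ times. Each nib has area $\pi$, so
$$|\A|\leq|\chi|\,(2+o(1))\binom nk=\Big(\frac2{k!}+o(1)\Big)n^{k+1}.\qedhere$$
\end{proof}

\section{Outline of the proof of Theorem~\ref{thm:root}}\label{sec:outline}

Write $S=\Sigma-(Q\cup\{p\})$, where $\Sigma$ is closed. Shifting $n$ by one, we put $n=|Q|$. For $Y\subset Q$ let $S_Y=\Sigma-(Y\cup\{p\})$. We omit braces around single points.

The arcs of our $k$-system $\A$ run from $p$ to a point of $Q$, called the \emph{nose}. Let $\A_r$ be the set of those with nose $r$, and let $\R\A_r$ be the vector space with basis $\A_r$. An arc with nose in $Y$ has an \emph{image} in $S_Y$, obtained by forgetting the other punctures. Forgetting does not increase intersection numbers.

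\subsection{Threads}

\begin{defn}
A \emph{thread} in $S_Y$ is an embedded path in $\Sigma$ from $p$ to a point of $Y$, its \emph{nose}, up to isotopy fixing $Y\cup p$. The other points of $Y$ on it are its \emph{stops}. The stops and the nose are its \emph{vertices}, and they divide it into \emph{edges}. Its \emph{prefix} is obtained by deleting the last edge.

We \emph{resolve} a stop by pushing the thread off it to the left or to the right. Resolving all stops gives the \emph{resolutions} of a thread $c$. Let $\partial c$ be their formal sum, each taken with the sign $-1$ to the number of pushes to the right.

Two threads \emph{overlap} if their noses differ and a final segment of one is the reverse of a final segment of the other.
\end{defn}

For an arc $\delta$ starting at $p$, let $I(c,\delta)$ be the sum of $i(e,\delta)$ over the edges $e$ of $c$, increased by $1$ if $\delta$ ends at a stop of $c$. Resolving a stop does not increase $I$.

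\begin{lemma}\label{lem:expand}
Let $T\cup r\subsetneq Y$, with $r\notin T$. Let $v$ be a linear combination of arcs in $S_Y$ with nose $r$ that vanishes on forgetting any one point of $T$. Then $v=\partial\xi$ for a unique combination $\xi$ of threads with nose $r$ and set of stops $T$.

Suppose that $i(\alpha,\delta)\leq l$ for all $\alpha$ in the support of $v$, where $l\geq1$ if $\delta$ ends in $T$. Then $I(c,\delta)\leq l$ for all $c$ in the support of $\xi$.
\end{lemma}

\begin{lemma}\label{lem:cross}
Let $c,c'$ be distinct threads that do not overlap, neither being an initial segment of the other. Suppose that every stop of either is a vertex of both, and let $m$ be the number of these stops. Then some resolutions of $c$ and $c'$ have intersection number at least
$$m+\sum_{e,e'}i(e,e'),$$
where $e,e'$ range over the edges of $c,c'$. Moreover:
\begin{enumerate}[(a)]
\item The bound increases by $1$ if at some common stop the four edges are distinct, and those of $c$ do not separate those of $c'$.
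\item Let $Pe,Pe',P'e,P'e'$ be threads with the same stops, where $P\neq P'$ are prefixes and $e,e'$ are last edges with distinct noses. Then the bound increases by $1$ for one of the pairs $(Pe,P'e')$, $(Pe',P'e)$.
\end{enumerate}
\end{lemma}

\begin{defn}
A thread $c$ in $S_Y$ with nose $r$ is \emph{valid} if $I(c,\delta)\leq l$ whenever $\delta$ meets the image of each arc of $\A_r$ at most $l$ times. Here we require $l\geq1$ if $\delta$ ends at a stop of $c$.
\end{defn}

So if $v$ in Lemma~\ref{lem:expand} is the image of an element of $\R\A_r$, then the threads in $\xi$ are valid. In particular, a thread is valid if all its resolutions are images of arcs of $\A$.

\begin{defn}
Let $X=(x_1,\dots,x_{k+1})$ be a tuple of distinct points of $Q$. A \emph{cube} on $X$ is a family of arcs of $\A$, indexed by $\{\text{left},\text{right}\}^{k+1}$, with a common nose $y\notin X$. It is \emph{intact} over $R\subset Q-y$ if its images in $S_{X\cup R\cup y}$ are the corresponding resolutions of a thread with consecutive stops $x_1,\dots,x_{k+1}$.

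The image in $S_{X\cup R}$ of the prefix of this thread is a \emph{truncation}. It has $k$ stops and nose $x_{k+1}$. Resolutions of truncations are called \emph{stems}. A thread is \emph{admissible} if it is valid or a truncation.
\end{defn}

\begin{lemma}\label{lem:stem}
In $S_Y$, a stem meets any stem, and any image of an arc of $\A$, at most $k$ times. It meets them at most $k-1$ times if the noses agree.
\end{lemma}

\begin{cor}\label{cor:adm}
The following hold in $S_Y$.
\begin{enumerate}[(i)]
\item Resolutions of admissible threads pairwise intersect at most $k$ times.
\item A valid thread has at most $k+1$ stops, and two valid threads with the same $k+1$ stops coincide. The edges of two admissible threads with the same $k$ stops do not cross.
\item Consider admissible threads with the same $k+1$ vertices. Two with distinct noses overlap. Two with the same nose coincide if one is a truncation. No three have pairwise distinct noses.
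\end{enumerate}
\end{cor}

\begin{proof}
By validity and Lemma~\ref{lem:stem}, any resolution $\delta$ of an admissible thread meets the images of $\A$ at most $k$ times. By validity again, it meets any resolution of a valid thread at most $k$ times. With Lemma~\ref{lem:stem} this gives (i). If $\delta$ is a stem and the noses agree, the same argument gives $k-1$.

The two resolutions of a thread with $j$ stops that alternate left and right cross $j-1$ times, by the bigon criterion. The remaining assertions, except the last, now follow from Lemma~\ref{lem:cross}.

Finally, suppose that $c_1,c_2,c_3$ pairwise overlap and have noses $y_1,y_2,y_3$. We can assume that $c_1$ visits $y_3$ before $y_2$. The overlap of $c_1$ and $c_2$ shows that the last edge of $c_2$ is the edge of $c_1$ following $y_2$. The overlaps with $c_3$ show that it is the edge of $c_1$ preceding $y_2$, a contradiction.
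\end{proof}

\subsection{Proof of Theorem~\ref{thm:root}}

We will choose a small set $F\subset Q$ with $|F|\geq2$, the \emph{frame}. For $r\notin F$ and a $k$-element set $T\subset Q-F-r$, let $E(T,r)$ be the space of functions $\A_r\to\R$ that depend only on the image of an arc in $S_{F\cup T\cup r}$. Put $J_r=\sum_TE(T,r)$, and let $V_r\subset\R\A_r$ be the annihilator of $J_r$. Then
\begin{equation}\label{eq:split}
|\A_r|=\dim J_r+\dim V_r.
\end{equation}

Let $v\in V_r$ and let $X\subset Q-F-r$ have $k+1$ elements. By Lemma~\ref{lem:expand} and Corollary~\ref{cor:adm}(ii), the image of $v$ in $S_{F\cup X\cup r}$ is either zero or $v(X)\,\partial c$, where $v(X)\neq0$ and $c$ is the unique valid thread with stops $X$. We put $v(X)=0$ in the first case. In the second case we call $c$ a \emph{top thread}. Its resolutions are distinct, so they are images of arcs of $\A$, and these form a cube intact over $F$. Thus $c$ has a truncation in $S_{F\cup X}$.

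The numbers $v(X)$ determine $v$. Indeed, for $v\neq0$ take a minimal set $Z$ such that $v$ has nonzero image in $S_{F\cup Z\cup r}$. Lemma~\ref{lem:expand} yields a valid thread with stops $Z$, so $|Z|=k+1$.

\begin{defn}
A \emph{ranked family} is a linearly ordered set $\Ss$ of top threads with pairwise distinct truncations, such that $c<c'$ whenever the truncation of $c'$ is obtained from $c$ by forgetting a stop.
\end{defn}

\begin{prop}\label{prop:V}
There are a frame $F$ with $|F|\leq(\log n)^{O(1)}$ and a ranked family $\Ss$ such that
$$\sum_{r\notin F}\dim V_r\leq|\Ss|+o(n^{k+1}).$$
\end{prop}

\begin{prop}\label{prop:J}
For every frame $F$ with $|F|\leq(\log n)^{O(1)}$ and every ranked family $\Ss$,
$$|\Ss|+\sum_{r\notin F}\dim J_r\leq(2+o(1))\binom n{k+1}.$$
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Near each nose, divide the arcs into groups of at most $n^{k+1/2}$ consecutive ones, and let each group end at a puncture of its own. This creates no intersections or homotopic pairs, and by (P1) it adds $O(\sqrt n)$ punctures. So we can assume $|\A_r|\leq n^{k+1/2}$ for all $r$.

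Then only $o(n^{k+1})$ arcs have their nose in the frame given by Proposition~\ref{prop:V}. Summing \eqref{eq:split} over $r\notin F$ and applying the two propositions gives the upper bound.
\end{proof}

\section{Intersections of Threads}\label{sec:threads}

\begin{proof}[Proof of Lemma~\ref{lem:expand}]
Fix $z\in Y$ with $|Y-z|\geq2$, and a thread $\bar c$ in $S_{Y-z}$. Consider the threads in $S_Y$ with image $\bar c$. They form a graph $G$: those avoiding $z$ are its nodes, and each one stopping at $z$ is a link joining its two resolutions at $z$.

\medskip\noindent\textbf{Step 1.} \emph{$G$ is a tree.}

Fix a lift $\tilde z$ of $z$ to the universal cover of $S_{Y-z}$. For $c\in G$, the lifts of the edges of $c$ and of $\bar c$ correspond to each other by their ideal endpoints. So the position of $\tilde z$ among the former specifies a node or link of the tree dual to the latter. Pushing $z$ along paths shows that every position occurs. Two threads giving the same position differ by pushing $z$ along a null-homotopic loop, so they are isotopic. Compare \cite[Thm 7.1]{KLS}.

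\medskip\noindent\textbf{Step 2.} \emph{The nodes and links with $I(\cdot,\delta)\leq l$ form a subtree, possibly empty, provided that $l\geq1$ if $\delta$ ends at $z$.}

They form a subgraph, since resolving does not increase $I$. Suppose first that $\delta$ does not end at $z$. In $S_{Y-z}$, we can isotope a thread into minimal position with $\delta$ without increasing the number of crossings. Any two minimal positions are isotopic through threads with no more crossings. Such isotopies, made generic with respect to $z$, trace the required paths in $G$.

If $\delta$ ends at $z$, push the crossings off the end of $\delta$ one at a time. This does not increase $I$, and leads to a node disjoint from $\delta$. Two such nodes differ by a power of the Dehn twist about the boundary of a neighbourhood of $\delta$. Consecutive powers are joined by a link whose first edge is $\delta$, for which $I=1$.

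\medskip
The boundary map of a tree is injective. Hence $\partial$ is injective on combinations of threads with a given nose and set of stops, which proves uniqueness. For existence, add the points of $T$ one at a time. Suppose that $v=\partial\xi$, where the threads in $\xi$ have stops $T'\subsetneq T$, and let $z\in T-T'$. By injectivity in $S_{Y-z}$, the combination $\xi$ vanishes on forgetting $z$. So its coefficients add up to zero on each tree $G$. Thus $\xi$ is the boundary of a combination of links lying in the subtrees spanned by its support. By Step~2, these links inherit the bound on $I$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cross}]
Realise all edges as geodesics. Consider the graph formed by $p$, the common vertices and the common edges. A \emph{run} is a component of this graph containing a stop. An end of a run is a \emph{fork} if both threads continue past it. If a run is a single point, we split the three or four edges there into two groups, each consecutive in the cyclic order and containing at most one edge of each thread. We regard these groups as its ends.

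A run with no fork would have both ends among $p$ and the noses. This would give an initial segment or an overlap. So every run has a fork.

Thicken each run to a thin band, and traverse it starting from a fork. Let the two strands cross once just before each stop, and pass that stop on opposite sides. If one strand ends at the stop, the other passes it as prescribed. A run with $j$ stops then carries $j$ crossings. If its other end is also a fork and the strands reach it in the wrong order, add one crossing there.

We check that these resolutions are in minimal position. Every region between the strands inside a band is punctured. Consider any other unpunctured disc region with two corners, where $p$ and a common nose also count as corners. The two corners cannot lie in one band, since a thread would then leave a run and return to it. A region running along the side of a band has a corner there for each stop. So after collapsing the bands, our region is a bigon, half-bigon or strip between a single edge of $c$ and a single edge of $c'$. This is impossible for distinct geodesics.

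In (a), the stop is a run that needs the additional crossing. In (b), suppose first that $P,P'$ have distinct last edges. Of the three pairings of the four edges at the last stop, only one separates, so (a) applies to one of our pairs. Otherwise, the run containing the last stop has two forks, as $P\neq P'$. Exchanging $e$ and $e'$ reverses the order at one fork, so one of the pairs needs the additional crossing.
\end{proof}

For an arc $\rho$ starting at $p$, let $\lambda(\rho)$ be the loop at $p$ that follows $\rho$, goes around its nose, and returns along $\rho$.

\begin{proof}[Proof of Lemma~\ref{lem:stem}]
Let $\rho$ be a stem. The two arcs of its cube that agree with $\rho$ at the first $k$ stops have a common nose outside $Y$. Their union is homotopic in $S_Y$ to $\lambda(\rho)$. Let $\rho'\neq\rho$ be another arc, and put $\epsilon=1$ if the noses agree and $\epsilon=0$ otherwise. By the bigon criterion,
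$$i(\lambda(\rho),\rho')=2i(\rho,\rho')+\epsilon,\qquad i(\lambda(\rho),\lambda(\rho'))=4i(\rho,\rho')+2\epsilon.$$
If $\rho'$ is the image of an arc of $\A$, the first number is at most $2k$. If $\rho'$ is a stem, the second is at most $4k+1$, where the $1$ allows for the two cubes having the same nose.
\end{proof}

We record one consequence for use in Sections~\ref{sec:frame} and~\ref{sec:slots}.

\begin{lemma}\label{lem:fan}
Let $|Y_0|\geq k+1$, and let $Y$ be disjoint from $Y_0$. For $y\in Y$, let $c_y$ be a thread in $S_{Y_0\cup Y}$ with nose $y$. Suppose that these threads have the same $k$ stops in $Y_0$, that their resolutions pairwise intersect at most $k$ times, and that their prefixes have the same image in $S_{Y_0}$. Call $y,y'$ \emph{matched} if the prefixes of $c_y,c_{y'}$ have the same image in $S_{Y_0\cup y\cup y'}$. Then among any three points of $Y$, two are matched.
\end{lemma}

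\begin{proof}
By Lemma~\ref{lem:cross}, no edges cross. If $y,y'$ are unmatched, then two corresponding edges of the prefixes bound a strip containing $y$ or $y'$. A last edge can enter it only from the last stop, so these are the final edges of the prefixes. If the strip contained only one of $y,y'$, then Lemma~\ref{lem:cross}(a) would give $k+1$ crossings. So it contains both. For three pairwise unmatched points we obtain three parallel edges. The nose belonging to the middle one then lies in two disjoint strips, a contradiction.
\end{proof}

\section{Choosing the Frame}\label{sec:frame}

Given a frame $F$, let $\widehat S$ be the cover of $S_F$ corresponding to the cyclic subgroup generated by a loop around $p$. It is a sphere with two punctures, $p$ and $\infty$. Its points are the homotopy classes in $S_F$ of paths starting at $p$. So every arc or thread with vertices outside $F$ has a canonical lift.

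Fix representatives of the arcs of $\A$. For $\beta\in\A$ with nose in $F$ and a lift $\hat u$ of a point of $Q-F$, let $d_\beta(\hat u)$ be the least number of crossings of $\beta$ with a path in the class $\hat u$. Define the \emph{height}
$$h(\hat u)=\big|\{\beta\in\A\colon\beta\text{ has nose in }F\text{ and }d_\beta(\hat u)\geq k\}\big|.$$
A top thread $c$ satisfies $I(c,\beta)\leq k$. So once $d_\beta$ reaches $k$ at a vertex of its lift, the rest of $c$ is disjoint from $\beta$ and $d_\beta$ stays equal to $k$. Hence
\begin{equation}\label{eq:mono}
h\text{ is non-decreasing along the vertices of every lifted top thread.}
\end{equation}

\begin{prop}\label{prop:frame}
There is a frame $F$ with $|F|\leq(\log n)^{O(1)}$ with the following property. Outside a set of at most $n^{k+1}/\log^2n$ \emph{bad} tuples, every top thread with consecutive stops $(x_1,\dots,x_{k+1})$ satisfies $h(\hat x_k)<h(\hat x_{k+1})$.
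\end{prop}

\begin{defn}
Let $X,X^*$ be disjoint tuples, each with a chosen cube. Let $w$ be another point, and put $B^*=X^*\cup w$. Suppose that both cubes are intact over $X\cup B^*$. In $S_{X\cup B^*}$, let $c$ be the truncation for $X$ and let $\rho$ be a stem of the cube on $X^*$. We say that $(X^*,w,\rho)$ \emph{cuts} $X$ if:
\begin{enumerate}[(C1)]
\item the last edge of $c$ has positive intersection number with $\rho$, and
\item every path from $p$ to $x_{k+1}$ homotopic to $c$ in $S_{B^*}$ meets $\lambda(\rho)$ at least $2k$ times.
\end{enumerate}
We regard $\rho$ as specified by its $k$ choices of side.
\end{defn}

\begin{lemma}\label{lem:box}
There is $M=M(g,k)$ with the following property. Let $A_1,\dots,A_{k+1}\subset Q$ be disjoint sets of size $M$. Suppose that each $X\in\prod A_i$ carries a chosen cube, intact over $\bigcup A_i$. Then some $(X^*,w,\rho)$ cuts some $X$, where $X,X^*\in\prod A_i$ and $w\in A_{k+1}$.
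\end{lemma}

\begin{proof}
Write $c(x,z)$ for the truncation with stops $x=(x_1,\dots,x_k)$ and nose $z$. By Corollary~\ref{cor:adm}(ii), the edges of $c(x,z)$ and $c(x,z')$ do not cross. For $z\neq z'$, let $o(x,z,z')$ be the cyclic order at $x_k$ of the two edges of $c(x,z)$ and the last edge of $c(x,z')$.

\medskip\noindent\textbf{Step 1.} \emph{Choice of points.}

Pass to subsets of constant sizes $|A_1|\gg\dots\gg|A_{k+1}|\gg1$. For $i=1,\dots,k$ in turn, we shrink $A_i$ to a pair $\{a_i,a_i'\}$. We require that, for every choice of the other coordinates from their current sets, exchanging $a_i$ and $a_i'$ changes neither $o$ nor the image of the truncation in $S_{\bigcup_{j\neq i}A_j}$. The pigeonhole principle provides such a pair. Indeed, a thread is determined by its stops and resolutions, so by (P1) the number of possible images is bounded in terms of the sizes of the other sets.

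Fix $w\in A_{k+1}$ and put $Y_0=w\cup\bigcup_{i\leq k}\{a_i,a_i'\}$. Shrink $A_{k+1}-w$ so that, for each $x$, the image of the prefix of $c(x,z)$ in $S_{Y_0}$ does not depend on $z$. By Lemma~\ref{lem:fan} and Ramsey's theorem, there are $z,z'$ that are matched for all $2^k$ choices of $x$. From now on we work in $S_{Y_0\cup z\cup z'}$, where
$$c(x,z)=P_xe_x,\qquad c(x,z')=P_xe'_x$$
with a common prefix $P_x$.

\medskip\noindent\textbf{Step 2.} \emph{If $x,x'$ differ only in that $x_i=a_i$ and $x'_i=a_i'$, then a resolution of $c(x,z)$ at $a_i$ equals the opposite resolution of $c(x',z)$ at $a_i'$.}

Resolve the two threads at these stops in both ways. The four resulting threads have the same $k-1$ stops and the same nose. By Lemmas~\ref{lem:cross} and~\ref{lem:stem}, their edges do not cross. They coincide on forgetting $a_i$ and $a_i'$. So the four new edges lie in a strip whose only punctures are $a_i,a_i'$, and all other edges agree. Such a strip contains at most three disjoint parallel classes. Two of our edges differ by exactly $a_i$ and the other two by exactly $a_i'$. So the two pairs share the middle class, as claimed.

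Which of $a_i,a_i'$ lies on the left does not depend on the other coordinates of $x$. To see this, forget all other pairs $\{a_j,a_j'\}$, after which the threads no longer depend on these coordinates.

\medskip\noindent\textbf{Step 3.} \emph{Verification of} (C1) \emph{and} (C2).

Let $x,x^*$ be complementary choices from the pairs. Put $X=(x,z)$ and $X^*=(x^*,z')$. By Step~2, the arc $\bar c$ obtained from $c(x,z)$ by forgetting $x$ is a resolution of $P_{x^*}e_{x^*}$. Each of the $2^k$ patterns of sides occurs for a suitable $x^*$. Let $\rho$ be the resolution of $P_{x^*}e'_{x^*}$ with the opposite pattern.

Since $o(x^*,z,z')$ does not depend on $x^*$, we can choose an alternating pattern for which $\bar c$ and $\rho$ cross once after each stop. These $k$ crossings cut off $k$ discs, each containing one point $x_i^*$. The point $w$ lies in the remaining region. In particular $i(\bar c,\rho)=k$.

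The arc $\bar c$ crosses $\lambda(\rho)$ exactly $2k$ times. Consider a segment of $\bar c$ between $p$ and the first crossing, or between consecutive crossings. It either separates $z'$ from $p$ in the disc bounded by $\lambda(\rho)$, or separates some $x_i^*$ from $w$ in the complement of that disc. So it cannot be homotoped into $\lambda(\rho)$ in $S_{B^*}$. Hence a lift of $\bar c$ to the universal cover of $S_{B^*}$ crosses $2k$ distinct lifts of $\lambda(\rho)$, each separating its endpoints. This proves (C2).

If (C1) failed, then the edges of $P_x$ would cross $\rho$ at least $k$ times, so $I(P_xe_x',\rho)\geq k$. But $\rho$ and all resolutions of $P_xe'_x$ are stems with nose $z'$. Lemmas~\ref{lem:stem} and~\ref{lem:expand} then give $I(P_xe'_x,\rho)\leq k-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Put
$$m=(k+1)M,\qquad\varepsilon=\log^{-2}n,\qquad\theta=\varepsilon^{M^{k+1}},\qquad\eta=\theta/(4M^{k+1}).$$
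Call a cube \emph{robust} if it is intact over a proportion at least $1-\eta$ of all sequences in $Q^m$. Call a tuple robust if it carries a robust cube, and choose one such cube for it.

There are $n^{O(1)}$ cubes. A non-robust cube is intact over each of $t$ independent random sequences with probability at most $(1-\eta)^t$. So there is a set $F_0$ of size $O(\eta^{-1}\log n)$ such that every cube intact over $F_0$ is robust. (This is the usual $\varepsilon$-net argument \cite{HW}.)

Consider any set of at least $\varepsilon n^{k+1}$ robust tuples. Apply H\"older's inequality in each coordinate, as in \cite{E}. We obtain at least $\theta n^m$ choices of $(A_1,\dots,A_{k+1})\in(Q^M)^{k+1}$ for which all of $\prod A_i$ lies in our set. For large $n$, at least half of them have distinct entries and satisfy the hypothesis of Lemma~\ref{lem:box}. By that lemma and averaging, a single triple $(X^*,w,\rho)$ cuts $\Omega(\theta n^{k+1})$ tuples of our set.

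Choosing greedily, we find $O(1/\theta)$ triples that together cut all but at most $\varepsilon n^{k+1}$ robust tuples. Declare the uncut robust tuples bad. Let $F$ consist of $F_0$ and, for each chosen triple, of $B^*$ and the nose $y^*$ of the cube on $X^*$.

Let $c$ be a top thread whose tuple $X$ is not bad. Then $X$ is robust, so it is cut by a chosen triple. By Corollary~\ref{cor:adm}(iii), the truncation of $c$ has the same image in $S_{X\cup B^*}$ as that of the cube chosen for $X$. Let $\beta^\pm$ be the two arcs of the cube on $X^*$ that give $\rho$. In $S_{X\cup B^*\cup y^*}$ they are disjoint, and on forgetting $y^*$ their union becomes $\lambda(\rho)$.

Since they are disjoint, a path in $S_{B^*\cup y^*}$ can be put in minimal position with both at once. So (C2) gives
$$d_{\beta^+}(\hat x_{k+1})+d_{\beta^-}(\hat x_{k+1})\geq2k.$$
Both terms are at most $k$, so both equal $k$. By (C1), the edge of $c$ from $x_k$ to $x_{k+1}$ has positive intersection number with one of $\beta^\pm$, say $\beta$. Since $I(c,\beta)\leq k$, we get $d_\beta(\hat x_k)<k$. Thus $\beta$ contributes to $h(\hat x_{k+1})$ but not to $h(\hat x_k)$. By the argument for \eqref{eq:mono}, every arc contributing to $h(\hat x_k)$ also contributes to $h(\hat x_{k+1})$.
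\end{proof}

\section{Heads}\label{sec:heads}

\begin{proof}[Proof of Proposition~\ref{prop:V}]
Take $F$ from Proposition~\ref{prop:frame}. Let $Z_0\subset\widehat S$ be the set of vertices of all lifted top threads. The lifts of the arcs of $\A$ with nose outside $F$ pairwise intersect at most $k$ times. So Lemmas~\ref{lem:expand} and~\ref{lem:cross}, and the assertions of Corollary~\ref{cor:adm} about valid threads, apply to them. Here the surface is a sphere punctured at $p$, at $\infty$ and at finitely many further points. In this proof, $y,z,T,X,Z$ denote points and subsets of $Z_0$.

The endpoint of the lift of an arc of $\A_r$ is determined by its image in $S_{F\cup r}$. Hence $\bigoplus_rV_r=\bigoplus_yV_y$, where $V_y$ consists of the elements supported on arcs whose lifts end at $y$.

Let $v\in V_y$. If $X$ is the set of stops of a lifted top thread $c$ with nose $y$, let $v(X)$ be the coefficient of that thread in $v$. For other $(k+1)$-sets put $v(X)=0$. Let $v_Z$ be the image of the lift of $v$ on the sphere punctured at $p,\infty,y$ and $Z$. It is determined by the image of $v$ in the surface punctured at $p$, $F$ and the projection of $Z\cup y$. It follows that $v_Z=0$ for $|Z|\leq k$, and that $v_X$ equals $v(X)\,\partial c$ or $0$, according to the two cases above. Taking a minimal subset with nonzero image, as in Section~\ref{sec:outline}, we obtain
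\begin{equation}\label{eq:vanish}
v_Z=0\quad\text{whenever }v(X)=0\text{ for all $(k+1)$-sets }X\subset Z.
\end{equation}

\medskip\noindent\textbf{Definition of leading sets.} Give the points of $Z_0$ independent uniform labels in $[0,1]$. Order them by height, breaking ties by label. For $(k+1)$-sets write $X<X'$ if the earliest point of their symmetric difference lies in $X$. Call $X$ \emph{leading for $y$} if, for some $v\in V_y$, it is the greatest set with $v(X)\neq0$. There are exactly $\dim V_y$ such sets. Call a leading set \emph{good} if it has a unique highest point. By \eqref{eq:mono}, that point is the last stop.

\medskip\noindent\textbf{Step 1.} \emph{For some choice of labels, there are $o(n^{k+1})$ pairs $(X,y)$ with $X$ leading for $y$ and not good.}

Let $X$ be leading for $y$, as witnessed by $v$, and let $Z$ be the set of points later than all of $X$. For $u\in X$, every $(k+1)$-subset of $(X-u)\cup Z$ is greater than $X$. By \eqref{eq:vanish}, the nonzero combination $v_{X\cup Z}$ vanishes on forgetting any $u\in X$. By Lemma~\ref{lem:expand}, there is a valid thread with stops $X$ and nose $y$ on the sphere punctured at $p,\infty,y$ and $X\cup Z$. By Corollary~\ref{cor:adm}(ii), this can happen for at most one $y\in Z$.

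Fix $X$ and its labels, the largest being $1-x$. Whether $X$ is leading for $y$ does not depend on the label of $y$. If it is leading, then by \eqref{eq:mono} we have $y\in Z$ with probability at least $x$. So the expected number of noses for which $X$ is leading is at most $\min(1/x,|Z_0|)$. Averaging over $x$ gives $O(\log n)$, since $|Z_0|=n^{O(1)}$.

A leading set that is not good lies over a bad tuple. By Corollary~\ref{cor:adm}(iii), the tuple determines the truncation, hence the lifted set. So the expected number of our pairs is $O(n^{k+1}/\log n)$.

\medskip\noindent\textbf{Definition of heads.} Fix such labels. Let $T$ be a $k$-element set, and let $Z$ be the set of points of $Z_0$ higher than all of $T$. Let $b(T,y)$ be the number of $z\in Z$ with $T\cup z$ leading for $y$. For each of them choose a witness $v$. If $b(T,y)>0$, then $y\in Z$ by \eqref{eq:mono}.

By \eqref{eq:vanish}, the combination $v_{T\cup Z}$ vanishes on forgetting any $t\in T$. So $v_{T\cup Z}=\partial\xi_v$, where $\xi_v$ is a combination of valid threads with stops $T$. For all $y$ and all witnesses, these threads lie on the same punctured sphere. By Corollary~\ref{cor:adm}(ii), we can draw all their last edges disjointly.

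Group the last edges ending at $y$ into classes that become isotopic on forgetting $Z-y$. Consecutive edges of a class bound an open disc containing no point of $T\cup\{p,\infty\}$. We call it a \emph{head with nose $y$}. Heads with the same nose are disjoint, and any two heads are nested or disjoint. A head contains another head exactly when it contains its nose.

\medskip\noindent\textbf{Step 2.} \emph{For at least $b(T,y)$ heads $H$ with nose $y$, some $v\in V_y$ satisfies $v(T\cup z)\neq0$ for all $z\in H\cap Z$.}

Let $\zeta_v$ be the $1$-chain obtained from $\xi_v$ by replacing each thread with its last edge. As $v_T=0$, uniqueness in Lemma~\ref{lem:expand} shows that $\xi_v$ vanishes on forgetting $Z-y$. Hence $\zeta_v$ is a combination of boundaries of heads with nose $y$.

Now forget all of $Z-y$ except one point $z$. Then $\xi_v$ becomes $v(T\cup z)$ times the difference of the two resolutions at $z$ of a lifted top thread. By \eqref{eq:mono}, $z$ is the last stop of that thread. So, up to a universal sign, $v(T\cup z)$ is the winding number of $\zeta_v$ around $z$.

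Thus the function $z\mapsto v(T\cup z)$ is constant on each head with nose $y$, and vanishes outside these heads. The $b(T,y)$ witnesses give linearly independent functions, since their leading sets differ. This proves Step~2.

\medskip\noindent\textbf{Step 3.} \emph{Construction of $\Ss$.}

Each head $H$ contains a point $z_H\in Z$ lying in no smaller head. If $H$ contains no smaller head, take any of its punctures. Otherwise take the nose of a maximal smaller head. For fixed $T$, the points $z_H$ are distinct.

For each $T$ and $y$, and each head $H$ from Step~2, include in $\Ss$ the top thread whose lift has stops $T\cup z_H$ and nose $y$. These threads have distinct lifted truncations, hence distinct truncations. By Steps~1 and~2,
$$\sum_r\dim V_r\leq|\Ss|+o(n^{k+1}).$$

Order $\Ss$ by increasing $\sum_{t\in T}h(t)$. For equal sums, order it by decreasing number of heads (for $T$) containing $z_H$, and break the remaining ties arbitrarily. Suppose that the truncation of $c'\in\Ss$ is obtained by forgetting a stop of $c\in\Ss$, where $c$ has data $(T,z_H,y)$.

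If that stop is $t\in T$, then the set $T$ of $c'$ is $(T-t)\cup z_H$, which has a larger sum of heights. If it is $z_H$, then $c'$ has the same $T$ and has last stop $y$. The point $y$ lies in fewer heads than $z_H$. In both cases $c<c'$, so $\Ss$ is ranked.
\end{proof}

\section{Two Arcs for Each Set of Punctures}\label{sec:slots}

In this section $X$ denotes a $(k+1)$-subset of $Q-F$. For $U\supset F\cup X$, consider the valid threads in $S_U$ with vertex set $X$. Let $N(U,X)$ be the number of their distinct images in $S_{F\cup X}$. The first lemma says that this is rarely more than two.

\begin{lemma}\label{lem:two}
For every $U\supset F$,
$$\sum_{X\subset U-F}\max\big(N(U,X)-2,\,0\big)\leq|F|^{O(1)}n^k.$$
\end{lemma}

\begin{proof}
By (P1) we have $N(U,X)\leq|F|^{O(1)}$. Suppose that $N(U,X)\geq3$, and choose three threads with distinct images. By Corollary~\ref{cor:adm}(iii), either all three have the same nose $y$, or two have the same nose $y$ and overlap the third. In the latter case these two have the same last edge. In both cases call $y$ \emph{exceptional} for $T=X-y$.

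Fix $T$, and let $Y$ be the set of its exceptional points. It suffices to prove $|Y|\leq|F|^{O(1)}$. Pass to $S_{F\cup T\cup Y}$. The edges of the chosen threads with stops $T$ do not cross, so by (P2) they have at most $2|Y|+O(|F|)$ distinct last edges. Hence at most $|Y|/2+O(|F|)$ points of $Y$ receive three distinct last edges.

Every other $y\in Y$ is the nose of two threads $c_y,c'_y$ that have the same last edge and distinct images in $S_{F\cup T\cup y}$. Their prefixes have only $|F|^{O(1)}$ possible images in $S_{F\cup T}$, because their edges do not cross. If $Y$ is too large, then six such points give the same pair of images of prefixes.

By Lemma~\ref{lem:fan} and Ramsey's theorem, two of these points $y,y'$ are matched both for the family $c_y$ and for the family $c'_y$. In $S_{F\cup T\cup y\cup y'}$ the four threads then have the form $Pe,P'e,Pe',P'e'$ with $P\neq P'$. Lemma~\ref{lem:cross}(b) gives resolutions with $k+1$ crossings, a contradiction.
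\end{proof}

The second lemma says that a top thread is paid for by relations at other noses.

\begin{lemma}\label{lem:pay}
Let $c$ be a top thread with nose $y$ and set of stops $X$. Let $t\in X$ be distinct from its last stop. Then
$$E(X-t,t)\subset\sum_{u\in X-t}E\big((X-t-u)\cup y,\,t\big).$$
\end{lemma}

\begin{proof}
Let $v\in\R\A_t$ annihilate the right side. Its image in $S_{F\cup X\cup y}$ vanishes on forgetting any $u\in X-t$. If this image is nonzero, Lemma~\ref{lem:expand} gives a valid thread $c'$ with nose $t$ and stops $X-t$.

The threads $c,c'$ do not overlap, since $y$ is not a vertex of $c'$. Neither is an initial segment of the other, since $t$ is not the last stop of $c$. Lemma~\ref{lem:cross} then gives $k+1$ crossings, contradicting Corollary~\ref{cor:adm}(i). So the image is zero, and $v$ annihilates the left side.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:J}]
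Fix a small constant $\gamma>0$. Let $W$ consist of $F$ and of a random subset of $Q-F$ containing each point independently with probability $\gamma$. Then
\begin{align*}
&\mathbb E\sum_{X\cap W=\emptyset}\max\big(N(W\cup X,X)-2,0\big)\\
&\qquad=\Big(\frac{1-\gamma}\gamma\Big)^{k+1}\,\mathbb E\sum_{X\subset W-F}\max\big(N(W,X)-2,0\big),
\end{align*}
which is $o(n^{k+1})$ by Lemma~\ref{lem:two}. Fix $W$ such that the sum on the left is $o(n^{k+1})$, such that $|W|\leq2\gamma n$, and such that at most $4\gamma|\A|$ arcs have their nose in $W-F$.

For $r\notin W$, let $L_r$ be spanned by the functions on $\A_r$ that depend only on the image in some $S_{W\cup T\cup r}$ with $|T|\leq k-1$. For $r\in W-F$, let $L_r$ consist of all functions on $\A_r$.

\medskip\noindent\textbf{Step 1.} \emph{$\sum_r\dim L_r=O(\gamma)\,n^{k+1}$.}

Partition $Q$ into $O(1/\gamma)$ blocks of size at most $\gamma n$. Each set $T\cup r$ lies in a union $B$ of $k$ blocks, and there are $O(\gamma^{-k})$ such unions. By (P1), the arcs of $\A$ with nose in $B$ have $O((\gamma n)^{k+1})$ distinct images in $S_{W\cup B}$. The noses in $W-F$ contribute at most $4\gamma|\A|$.

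\medskip
For $r\in X$, let $\sigma(X,r)$ be the dimension of $E(X-r,r)$ modulo $L_r$. It is zero if $X$ meets $W$. Otherwise, apply Lemma~\ref{lem:expand} in $S_{W\cup X}$ and in $S_{F\cup X}$ to the elements of $\R\A_r$ annihilating $L_r$. It shows that $\sigma(X,r)$ is at most the number of valid threads in $S_{F\cup X}$, with vertex set $X$ and nose $r$, that are images of valid threads in $S_{W\cup X}$. In particular
\begin{equation}\label{eq:sigma}
\sum_{r\in X}\sigma(X,r)\leq N(W\cup X,X).
\end{equation}

Call the pair $(X,r)$ \emph{removed} if $\sigma(X,r)>0$ and some $c\in\Ss$ has set of stops $X$ and last stop distinct from $r$. By Corollary~\ref{cor:adm}(iii), this $c$ is unique.

\medskip\noindent\textbf{Step 2.} \emph{Modulo $L_r$, the space $J_r$ is spanned by the spaces $E(X-r,r)$ with $(X,r)$ not removed.}

Let $(X,r)$ be removed by $c\in\Ss$, with nose $y$. Lemma~\ref{lem:pay} expresses $E(X-r,r)$ through the pairs $(X',r)$ with $X'=(X-u)\cup y$ and $u\in X-r$. Suppose that such a pair is removed by $c'\in\Ss$.

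In $S_{F\cup X'}$ we have three admissible threads with vertex set $X'$: a valid thread with nose $r$, the truncation of $c'$, and the thread obtained from $c$ by forgetting $u$. The last is valid because its resolutions are images of arcs of $\A_y$. The second and third have noses distinct from $r$. By Corollary~\ref{cor:adm}(iii), they have the same nose, and hence coincide. Thus $c<c'$. Step~2 follows by downward induction in $\Ss$.

\medskip\noindent\textbf{Final count.} Let $\tau(X)$ be the number of threads in $\Ss$ with set of stops $X$. Let $\sigma(X)$ be the sum of $\sigma(X,r)$ over the pairs that are not removed. By Corollary~\ref{cor:adm}(iii), these $\tau(X)$ threads have distinct last stops, and $\tau(X)\leq2$.
\begin{itemize}
\item If $\tau(X)=2$, then $\sigma(X)=0$.
\item If $\tau(X)=1$, then only the last stop $z$ contributes to $\sigma(X)$. Any valid thread with vertex set $X$ and nose $z$ equals the truncation, so $\sigma(X)\leq1$.
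\item If $\tau(X)=0$, then $\sigma(X)$ is zero or is bounded by \eqref{eq:sigma}.
\end{itemize}
By Steps~1 and~2 and the choice of $W$,
\begin{align*}
|\Ss|+\sum_r\dim J_r&\leq\sum_X\big(\tau(X)+\sigma(X)\big)+\sum_r\dim L_r\\
&\leq2\binom n{k+1}+o(n^{k+1})+O(\gamma)\,n^{k+1}.
\end{align*}
Since $\gamma>0$ was arbitrary, the proposition follows.
\end{proof}

\end{document}
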